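# Combinatorial bandits with polynomial rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bandit problem in which a learner repeatedly selects $K$ out of $N$ items and observes one noisy reward, whose mean is a polynomial of degree $d$ in the total value of the selected items. For fixed $K$, the minimax regret over $T$ rounds is known to be of order $\sqrt{N^dT}$ up to a logarithmic factor, but its dependence on $K$ has remained open for every $d\ge2$. We show that, once $T$ exceeds a fixed power of $N$, the minimax regret is of order $\sqrt{KN^dT}$ up to powers of $\log(eN/K)$. The bounds match up to constants when $K$ is proportional to $N$. In particular, the minimax regret for maximising a polynomial of degree $d$ over $\{0,1\}^K$ is of order $K^{(d+1)/2}\sqrt T$. We further show that, for identifying a good subset, adaptive sampling improves on uniform sampling by at most logarithmic factors. Our lower bound hides the optimal subset behind a Gaussian interaction tensor and uses a quadratic penalty to confine its competitors to a code.

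## 1. Introduction

Many sequential decisions involve several components whose effects cannot be observed separately. A retailer displays a collection of products and records whether a sale occurs, or an experimenter sets the levels of many factors and measures a single response. Such problems are modelled as *combinatorial bandits* (Cesa-Bianchi and Lugosi, 2012; Audibert et al., 2014). When the effects of the components add up, the minimax regret is understood up to logarithmic factors. In applications, however, components often substitute for or reinforce one another.

We focus on the model of Han et al. (2021), in which the learner selects $K$ of $N$ items and the expected reward is a known function of their total value. Treating $K$ and this *link* function as fixed, they showed that a polynomial link of degree $d<K$ leads to a minimax regret of order $\sqrt{N^dT}$ over $T$ rounds, up to a logarithmic factor. Their analysis does not determine the role of $K$, and so does not give the rate in the high-dimensional setting where the number of selected items is large.

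The main aim of this paper is to determine that role. A polynomial reward is linear in the indicators of the $d$-tuples of items, so algorithms for linear bandits have regret of order at most $\sqrt{KN^dT\log(eN/K)}$. There is good reason to suspect that this bound is wasteful. It treats all tuples alike, whereas a learner who has found a moderately good subset can concentrate on its neighbours. Indeed, for low-rank polynomial rewards on the unit ball of $\mathbb R^n$, such local search removes a factor of $\sqrt n$ from the corresponding bound (Huang et al., 2021; Lattimore and Hao, 2021).

Our primary contribution is to show that no such saving is possible here (Theorem 1). For every polynomial link of degree $d\ge2$, the minimax regret is of order $\sqrt{KN^dT}$ up to powers of $\log(eN/K)$, provided that $T$ exceeds a fixed power of $N$. The lower bound holds even in a stationary environment.

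We then give two further consequences of our construction. Theorem 2 concerns the identification of a nearly optimal subset, for which it shows that uniform sampling is nearly minimax optimal. Theorem 3 concerns factorial experiments in which the response has interactions of order at most $d$. With $K$ binary factors we obtain the exact order $K^{(d+1)/2}\sqrt T$, which is $K^{3/2}\sqrt T$ for quadratic responses.

The difficulty in the lower bound is to control a learner who may adapt after every observation. We plant a good subset and mask it with a Gaussian tensor, so that repeated measurement in one direction soon ceases to be informative. The mask creates good subsets of its own, and the planted one has to beat them. We therefore add a known quadratic penalty that leaves only the words of a low-rate code in contention. The planted signal can then be weak, and limited independence of the code shows that the learner never gathers enough information to focus on it. The proofs are given in Section 4, with technical details in Sections S1 and S2.

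Existing lower bounds with the correct dependence on $K$ concern the linear case $d=1$, where Cohen et al. (2017) and Ito et al. (2019) established the order $\sqrt{KNT}$ in our normalisation. The upper bounds go back to Dani et al. (2007), Cesa-Bianchi and Lugosi (2012) and Bubeck et al. (2012). Other structured reward models include factored rewards (Zimmert and Seldin, 2018), additive functions (Cai and Pu, 2022), ridge functions (Rajaraman et al., 2024) and submodular functions (Tajdini et al., 2024). Bauschmann and Maghsudi (2026) consider nonlinear rewards under the richer semi-bandit feedback.

In the related literature on query complexity, Simchowitz et al. (2018) use Gaussian conditioning and likelihood ratios to limit what adaptive matrix-vector products reveal about a planted eigenvector. Our Lemma 9 is in the same spirit. Feige et al. (2020) study the search for cliques in random graphs using few probes, and their lower bounds require a bounded number of rounds of adaptivity. The code is what allows us to avoid such a restriction.

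We end the introduction with some notation. For $n\in\mathbb N$, let $[n]:=\{1,\ldots,n\}$. We write $\|\cdot\|$ for the Euclidean norm, $\otimes$ for the tensor product and $\preceq$ for the positive semidefinite order. The standard normal distribution function is denoted by $\Phi$. Random variables are *$\nu$-wise independent* if any $\nu$ or fewer of them are independent.

## 2. Statistical setting and minimax results

Let $\mathcal S$ denote the set of subsets of $[N]$ of size $K$.

**Definition 1.** A *link of degree $d$* is a polynomial $G$ of degree exactly $d$ that maps $[0,1]$ into $[0,1]$. For a vector of item values $v\in[0,1]^N$ and $S\in\mathcal S$, the *expected reward* is
$$
R_v(S):=G\Bigl(\frac1K\sum_{i\in S}v_i\Bigr).
$$

Dividing by $K$ allows us to keep the link fixed as $K$ varies. Every polynomial that maps $[0,K]$ into $[0,1]$ can be written in this form.

**Example 1** (Diminishing returns). If $G(u)=1-(1-u)^d$, then each $R_v$ is the restriction to $\mathcal S$ of a monotone submodular function on sets of size at most $K$.

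**Example 2** (Pairwise synergy). If $G(u)=u^2$ and $v$ is random, then $\mathbb E R_v(S)=K^{-2}\sum_{i,j\in S}\mathbb E(v_iv_j)$. The learner is looking for a densest subgraph of size $K$ in an unknown weighted graph.

An adversary fixes $v_1,\ldots,v_T\in[0,1]^N$ in advance. In round $t$, the learner chooses $S_t\in\mathcal S$, using past observations and independent randomisation. It then observes $Y_t\in\{0,1\}$, whose conditional mean given the past and $S_t$ is $R_{v_t}(S_t)$. We call such a rule a *policy*, and place no computational restrictions on it.

**Definition 2.** The *minimax regret* is
$$
\mathcal R_T:=\inf_{\text{policies}}\ \sup_{v_1,\ldots,v_T}\Bigl\{\max_{S\in\mathcal S}\sum_{t=1}^TR_{v_t}(S)-\mathbb E\sum_{t=1}^TR_{v_t}(S_t)\Bigr\}.
$$

**Theorem 1.** *Fix $d\ge2$ and a link $G$ of degree $d$. There exist constants $c,A>0$, depending only on $G$, such that whenever $d\le K\le N/2$ and $T\ge N^A$ we have*
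$$
\frac{c\sqrt{KN^dT}}{\log(eN/K)}\ \le\ \mathcal R_T\ \le\ 3\sqrt{KN^dT\log(eN/K)}. \tag{1}
$$

The factor $N^d$ in (1) reflects the number of interaction coefficients, and $K$ reflects the logarithm of the number of subsets. The theorem shows that both must be paid for. The degree is the only feature of the link that affects the rate, so neither monotonicity nor the concavity in Example 1 makes the problem easier.

When $K\asymp N$, the two sides of (1) are both of order $N^{(d+1)/2}\sqrt T$. When $N/K$ is unbounded they differ by a factor of order $\log^{3/2}(eN/K)$, and we do not determine the exact power of the logarithm. Some lower bound on $T$ is necessary because $\mathcal R_T\le T$. We have not tried to optimise $A$, or the dependence of $c$ on $d$. The upper bound holds for all $T$; it is a standard consequence of linear bandit theory, and we include a proof for completeness.

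## 3. Best subset identification and factorial experiments

Suppose now that $v_1,v_2,\ldots$ are independent with an unknown common distribution $Q$, and let $\mu_Q(S):=\mathbb E_QR_v(S)$. After $T$ rounds the learner recommends a subset $\hat S$, whose *shortfall* is $\max_S\mu_Q(S)-\mu_Q(\hat S)$. Let $\mathcal E_T$ denote the infimum, over policies and recommendation rules, of the largest expected shortfall over $Q$.

**Theorem 2.** *Under the conditions of Theorem 1,*
$$
\frac{c}{\log(eN/K)}\sqrt{\frac{KN^d}{T}}\ \le\ \mathcal E_T\ \le\ 6\sqrt{\frac{KN^d\log(eN/K)}{T}}.
$$
*The upper bound is attained by sampling $S_1,\ldots,S_T$ independently and uniformly from $\mathcal S$.*

Thus, for small $\delta$, about $KN^d/\delta^2$ observations are necessary and sufficient for an expected shortfall of $\delta$, whether or not the design is adaptive.

Our final result concerns $K$ factors, each with $L$ levels. Let $\mathcal F_d$ denote the class of functions $f:[L]^K\to[0,1]$ that are sums of functions of at most $d$ coordinates. Equivalently, the anova decomposition of $f$ (Efron and Stein, 1981) has no terms of order greater than $d$. The adversary fixes $f_1,\ldots,f_T\in\mathcal F_d$. In round $t$ the learner chooses $x_t\in[L]^K$ and observes a Bernoulli variable with mean $f_t(x_t)$. We write $\mathcal R_T^{\mathrm F}$ for the resulting minimax regret.

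**Theorem 3.** *Fix $d\ge2$. There exist $c,A>0$, depending only on $d$, such that whenever $K\ge d$, $L\ge2$ and $T\ge(KL)^A$ we have*
$$
\frac{c\sqrt{K^{d+1}L^dT}}{\log L}\ \le\ \mathcal R_T^{\mathrm F}\ \le\ 3\sqrt{K^{d+1}L^dT\log L}.
$$
*The lower bound continues to hold if $f_1=\cdots=f_T$.*

For $L=2$, the class $\mathcal F_d$ consists of the $[0,1]$-valued polynomials of degree at most $d$ on the hypercube. In that case the theorem gives the minimax regret up to a constant depending only on $d$.

## 4. Proofs

Throughout this section $d\ge2$ and $d\le K\le N/2$. The constants $c$ and $A$ depend only on $G$ and may change from line to line. Since $N\ge4$, any such constant can be absorbed into a power of $N$.

Let $M=2^b$ be the largest power of two not exceeding $N/K$, so that $b\ge1$. Fix $K$ disjoint *groups* $V_1,\ldots,V_K\subseteq[N]$ of size $M$, and label the items of $V_g$ as $(g,0),\ldots,(g,M-1)$. A *transversal* is a set $S\in\mathcal S$ that contains one item from each group. If $(g,u)$ belongs to a transversal, we call $u$ its *symbol* in group $g$.

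All three lower bounds follow from the next result.

**Proposition 4.** *If $T\ge N^A$, then there is a prior distribution on $Q$ with the following properties.*

*(i) Almost surely, $\mu_Q$ attains its maximum at a transversal.*

*(ii) For any policy, and any $\hat S$ computed from at most $T$ rounds, the expected shortfall of $\hat S$ under the prior is at least $c\,b^{-1}\sqrt{KN^d/T}$.*

### 4.1 Constructions used in the lower bounds

By a *polynomial* in $S$ we mean a linear combination of the functions $\mathbb 1\{I\subseteq S\}$, and its degree is the largest $|I|$ that occurs. We write $\|p\|_1$ for the sum of the absolute values of its coefficients, so that $|p(S)|\le\|p\|_1$ and $\|pp'\|_1\le\|p\|_1\|p'\|_1$.

Let $g_d\ne0$ be the leading coefficient of $G$. Fix $u_0\in[0,1]$ with $0<G(u_0)<1$, and let $\varepsilon:=\min\{G(u_0),1-G(u_0)\}/8$. Our first lemma shows that any small polynomial perturbation of a constant is a mean reward function. As in Han et al. (2021), it uses distributions of item values that share their low-order marginals.

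**Lemma 5.** *There exists $\mu_0\in[4\varepsilon,1-4\varepsilon]$ such that, for every polynomial $p$ of degree at most $d$ with $\|p\|_1\le|g_d|N^{-2d}$, there is a distribution $Q$ on $[0,1]^N$ with $\mu_Q=\mu_0+p$ on $\mathcal S$.*

Under $Q$, each $Y_t$ is conditionally Bernoulli with mean $\mu_Q(S_t)$. It therefore suffices to construct priors on small polynomials.

#### 4.1.1 The interaction features

Fix $m\in\mathbb N$ with $dm\le K$, and let
$$
q:=M/2,\qquad D:=(mq)^d,\qquad \kappa:=K/m.
$$
Call the first $dm$ groups the *output groups*, and split them into $d$ blocks of $m$ groups. For $\ell\in[d]$, let $y^\ell(S)\in\mathbb R^{mq}$ have entries
$$
m^{-1/2}\bigl(\mathbb 1\{(g,2i)\in S\}-\mathbb 1\{(g,2i+1)\in S\}\bigr),
$$
where $g$ ranges over block $\ell$ and $i\in\{0,\ldots,q-1\}$. Define
$$
a(S):=y^1(S)\otimes\cdots\otimes y^d(S)\in\mathbb R^D.
$$
Pairing the items with opposite signs removes all anova terms of order less than $d$; the same device appears in the lower bounds of Sell et al. (2024).

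For $\theta\in\mathbb R^D$, the function $\langle a(\cdot),\theta\rangle$ is a polynomial of degree at most $d$. Since $|S|=K$ and $N/(2K)<M\le N/K$, we have
$$
\|a(S)\|^2\le\kappa^d,\qquad \Bigl(\frac N{4\kappa}\Bigr)^d\le D\le N^d,\qquad \|\langle a(\cdot),\theta\rangle\|_1\le2^d\sqrt D\,\|\theta\|. \tag{2}
$$
If $S$ is a transversal, then $a(S)$ is a unit vector that depends only on the vector $x$ of symbols in the output groups, and we denote it by $a_x$.

Taking a uniformly random $x$ and planting $a_x$, with no mask, already gives the following bound. We will use it when $K$ is small.

**Lemma 6.** *If $T\ge N^A$, then there is a prior satisfying Proposition 4(i) under which every $\hat S$ computed from at most $T$ rounds has expected shortfall at least $c\sqrt{N^d/T}$.*

#### 4.1.2 The code and the penalty

The next lemma is a version of the expander construction of limited independence due to Siegel (2004).

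**Lemma 7.** *Let $n,\nu,k\in\mathbb N$ satisfy $k\ge2$ and $2^k\ge4en/\nu$. There exist maps $\Gamma_1,\ldots,\Gamma_k:[n]\to[16\nu]$ with the following property. If $(z_{h,i})_{h\in[k],i\in[16\nu]}$ are independent and uniform on $\{0,\ldots,M-1\}$, then the variables*
$$
x_j(z):=\sum_{h=1}^kz_{h,\Gamma_h(j)}\bmod M,\qquad j\in[n],
$$
*are $\nu$-wise independent and uniform on $\{0,\ldots,M-1\}$.*

We now fix the parameters. Let $B:=2e^44^d$, and let $k_0\ge2$ be the smallest integer with $2^{k_0}\ge10^5Bdk_0$. Both depend only on $d$. Set
$$
m:=\Bigl\lfloor\frac K{dk_0+d+1}\Bigr\rfloor,\quad r:=\Bigl\lfloor\frac{12m}{2^{k_0}b^2}\Bigr\rfloor,\quad k:=k_0b,\quad \nu:=2dr,\quad \lambda:=\sqrt{m/B}.
$$
Suppose from here until the end of Section 4.2 that $r\ge3$. Then $r\ge6m/(2^{k_0}b^2)$ and $m\ge2^{k_0}/4$, and it follows that
$$
\kappa\le2(dk_0+d+1),\qquad \lambda^2\ge10^5,\qquad \frac{Br}m<\frac14,\qquad 16k\nu b\le\frac{384dk_0m}{2^{k_0}}\le\frac{\lambda^2}{256}. \tag{3}
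$$
Moreover, $4e\,dm/\nu=2em/r\le2^{k_0}b^2\le2^k$. We may therefore apply Lemma 7 with $n=dm$.

Let $\mathcal C:=\{a_{x(z)}\}$, where $z$ ranges over all of its possible values. By (3),
$$
\log|\mathcal C|\le16k\nu\log M\le\lambda^2/256. \tag{4}
$$

We enforce membership of $\mathcal C$ by squaring linear equations, a standard device in pseudo-Boolean optimisation (Boros and Hammer, 2002). Besides the $dm$ output groups $j\in[dm]$, reserve

- an *input group* $\mathrm{in}(h,i)$ for each $h\in[k]$ and $i\in[16\nu]$;
- a *carry group* $\mathrm{ca}(j,i)$ for each $j\in[dm]$ and $i\in[k_0]$.

By (3) there are at most $m$ input groups, so at most $m(d+dk_0+1)\le K$ groups are used. Write $s_g(S):=\sum_{u=0}^{M-1}u\,\mathbb 1\{(g,u)\in S\}$, and define
$$
E_j(S):=\sum_{h=1}^ks_{\mathrm{in}(h,\Gamma_h(j))}(S)-s_j(S)-\sum_{i=1}^{k_0}M^is_{\mathrm{ca}(j,i)}(S),
$$
$$
\mathrm{pen}(S):=\sum_{g=1}^K\bigl(|S\cap V_g|-1\bigr)^2+\sum_{j=1}^{dm}E_j(S)^2.
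$$
This is a polynomial of degree at most two with values in the nonnegative integers. Since $\|s_g\|_1\le M^2$ and $k\le k_0M$, we have $\|\mathrm{pen}\|_1\le N^{A_0}$ for some $A_0$ depending only on $d$.

We call $S$ *admissible* if $\mathrm{pen}(S)=0$. An admissible set is a transversal. If its input symbols are $z$, then reducing the equations $E_j(S)=0$ modulo $M$ shows that its output symbols are $x(z)$, so $a(S)\in\mathcal C$. Conversely, every $z$ arises from an admissible set. Indeed, each carry $\lfloor M^{-1}\sum_hz_{h,\Gamma_h(j)}\rfloor$ is less than $k$, and hence less than $2^k=M^{k_0}$, so it can be written with $k_0$ digits in base $M$.

### 4.2 Adaptive search for a masked signal

Let $z$ be uniformly distributed, and let $\alpha:=a_{x(z)}\in\mathcal C$. The following lemma shows that $\alpha$ is very unlikely to be concentrated on any fixed subspace of small dimension.

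**Lemma 8.** *For every symmetric $D\times D$ matrix $P$ with $0\preceq P\preceq I$,*
$$
\mathbb E\langle\alpha,P\alpha\rangle^r\le\Bigl\{4^d\Bigl(\frac{\operatorname{tr}P}D+\frac rm\Bigr)\Bigr\}^r.
$$
*In particular, if $\operatorname{tr}P\le rD/m$, then $\mathbb P\bigl(\langle\alpha,P\alpha\rangle>Br/m\bigr)\le e^{-4r}$.*

Now let $W\sim N(0,I_D)$ be independent of $\alpha$, and set
$$
\theta:=W+\lambda\alpha,\qquad \eta:=\frac{rD}{mT}.
$$
Consider a learner who, for $t=1,\ldots,T$, adaptively chooses $u_t\in\mathbb R^D$ with $\|u_t\|^2\le\eta$ and observes
$$
Z_t=\langle u_t,\theta\rangle+\xi_t,
$$
where the $\xi_t$ are independent standard normal variables. The learner then outputs $\hat u\in\mathbb R^D$ with $\|\hat u\|\le1$.

**Lemma 9.** *If $T\ge D$, then $\mathbb P(\langle\hat u,\alpha\rangle\ge1/2)\le1/8$ for every such learner.*

*Proof.* Let $\mathcal G_t$ be the $\sigma$-algebra generated by all of the learner's randomisation and by $Z_1,\ldots,Z_t$. For $a\in\mathcal C$, let $\mathbb P_a$ denote the law on $\mathcal G_T$ when $\theta\sim N(\lambda a,I_D)$. Let $\mathbb P_0$ denote the law when $\theta\sim N(0,I_D)$.

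*The likelihood ratio.* Define
$$
\Sigma_t:=\Bigl(I+\sum_{s\le t}u_su_s^\top\Bigr)^{-1},\qquad \bar\theta_t:=\Sigma_t\sum_{s\le t}u_sZ_s.
$$
By Gaussian conjugacy, the conditional distribution of $\theta$ given $\mathcal G_t$ is $N(\bar\theta_t,\Sigma_t)$ under $\mathbb P_0$, and $N(\bar\theta_t+\lambda\Sigma_ta,\Sigma_t)$ under $\mathbb P_a$. Let
$$
w_t:=\frac{\Sigma_{t-1}u_t}{(1+u_t^\top\Sigma_{t-1}u_t)^{1/2}},\qquad \zeta_t:=\frac{Z_t-\langle u_t,\bar\theta_{t-1}\rangle}{(1+u_t^\top\Sigma_{t-1}u_t)^{1/2}}.
$$
Given $\mathcal G_{t-1}$, the variable $\zeta_t$ is $N(0,1)$ under $\mathbb P_0$ and $N(\lambda\langle w_t,a\rangle,1)$ under $\mathbb P_a$. The Sherman–Morrison formula gives $\Sigma_t=\Sigma_{t-1}-w_tw_t^\top$. Hence
$$
P_t:=I-\Sigma_t=\sum_{s\le t}w_sw_s^\top
$$
satisfies $0\preceq P_t\preceq I$. Also $\|w_t\|^2\le\eta$, so $\operatorname{tr}P_T\le rD/m$. The likelihood ratio of $\mathbb P_a$ with respect to $\mathbb P_0$ on $\mathcal G_t$ is
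$$
L_t=\exp\Bigl(\lambda\sum_{s\le t}\langle w_s,a\rangle\zeta_s-\frac{\lambda^2}2\langle a,P_ta\rangle\Bigr).
$$

*Stopping.* Let $\gamma:=Br/m$. Let $\tau$ be the first $t$ at which $\langle a,P_ta\rangle>\gamma$, with $\tau:=T$ if there is no such $t\le T$. Since $T\ge D$ we have $\eta\le\gamma$, and so $\langle a,P_\tau a\rangle\le2\gamma$. The process $L_t^2\exp(-\lambda^2\langle a,P_ta\rangle)$ is a $\mathbb P_0$-martingale with mean one. Therefore
$$
\mathbb E_0L_\tau^2\le e^{2\lambda^2\gamma}=e^{2r}.
$$
Consider the event
$$
F_a:=\{\langle a,P_Ta\rangle>\gamma\}\cup\{\langle\hat u,a\rangle\ge1/2\}.
$$
It contains $\{\tau<T\}$, so it belongs to $\mathcal G_\tau$. By the Cauchy–Schwarz inequality,
$$
\mathbb P_a(F_a)=\mathbb E_0\bigl(L_\tau\mathbb 1_{F_a}\bigr)\le e^r\,\mathbb P_0(F_a)^{1/2}. \tag{5}
$$

*Averaging over $a$.* The law $\mathbb P_0$ does not involve $a$. We may therefore condition on $P_T$ and $\hat u$, and apply Lemma 8 twice: once with $P=P_T$ and once with $P=\hat u\hat u^\top$. The second application is valid because $\operatorname{tr}(\hat u\hat u^\top)\le1\le rD/m$, and it covers the event $\{\langle\hat u,a\rangle\ge1/2\}$ because $\gamma<1/4$. Thus the average of $\mathbb P_0(F_a)$ over the distribution of $\alpha$ is at most $2e^{-4r}$. By (5) and Jensen's inequality, the probability in the lemma is at most $\sqrt2\,e^{-r}\le1/8$. ∎

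### 4.3 Proof of Proposition 4

If $r<3$, then $K$ is at most $b^2$ times a constant depending on $d$, and the result follows from Lemma 6. Suppose then that $r\ge3$.

*The prior.* Draw $\alpha$, $W$ and $\theta=W+\lambda\alpha$ as in Section 4.2, and let
$$
\Omega:=\Bigl\{\|W\|^2\le16D,\ \max_{a\in\mathcal C}|\langle W,a\rangle|\le\lambda/8\Bigr\}.
$$
By Markov's inequality, a Gaussian tail bound, (3) and (4),
$$
\mathbb P(\Omega^c)\le\tfrac1{16}+2|\mathcal C|e^{-\lambda^2/128}\le\tfrac18.
$$
On $\Omega$ we have $\|\theta\|\le5\sqrt D$, since $\lambda^2\le m\le D$. Hence $|\langle a(S),\theta\rangle|\le\Lambda:=5\sqrt{\kappa^dD}$ for all $S\in\mathcal S$. Define
$$
H(S):=\langle a(S),\theta\rangle-\Lambda\,\mathrm{pen}(S),\qquad \rho:=\sqrt{\eta/\kappa^d},\qquad \rho_0:=\varepsilon\sqrt{2/\pi}\,\rho.
$$
Since $d\ge2$, the polynomial $H$ has degree at most $d$.

We have $\rho_0\le\rho\le\sqrt{N^d/T}$. By (2) and (3), both $\Lambda$ and $\|\mathrm{pen}\|_1$ are bounded by fixed powers of $N$, and so is $\|H\|_1$ on $\Omega$. We can therefore choose $A$ so that $T\ge N^A$ implies
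$$
T\ge D,\qquad \rho_0\Lambda\|\mathrm{pen}\|_1\le\varepsilon,\qquad T(\rho\Lambda)^3\le\tfrac1{16}, \tag{6}
$$
and also $\rho_0\|H\|_1\le|g_d|N^{-2d}$ on $\Omega$. Using Lemma 5, choose $Q$ so that $\mu_Q=\mu_0+\rho_0H$ on $\Omega$, and $\mu_Q=\mu_0$ on $\Omega^c$.

*The gap.* Call $S$ *successful* if it is admissible and $\langle a(S),\alpha\rangle\ge1/2$. On $\Omega$:

- an admissible set with $a(S)=\alpha$ exists, and it has $H(S)\ge7\lambda/8$;
- an admissible set that is not successful has $H(S)\le\lambda/2+\lambda/8$;
- a set that is not admissible has $\mathrm{pen}(S)\ge1$, and hence $H(S)\le0$.

This proves (i), which is trivial on $\Omega^c$. It also shows that, on $\Omega$, every unsuccessful set has shortfall at least $\rho_0\lambda/4$.

*Reduction to Lemma 9.* Fix a policy and a rule $\hat S$. We may assume that exactly $T$ rounds are played. We use the policy to build a learner for the Gaussian problem of Section 4.2.

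When the policy selects $S_t$, the learner queries $u_t:=\rho\,a(S_t)$, which satisfies $\|u_t\|^2\le\eta$ by (2). It passes to the policy a Bernoulli variable with success probability
$$
\mu_0-\rho_0\Lambda\,\mathrm{pen}(S_t)+\varepsilon\operatorname{sgn}(Z_t),
$$
which lies in $[0,1]$ by (6). Finally, it outputs $\hat u:=a(\hat S)$ if $\hat S$ is admissible, and $\hat u:=0$ otherwise. By Lemma 9, $\hat S$ is successful with probability at most $1/8$ in this simulation.

Given $\theta$, the past and $S_t$, the simulated feedback has mean
$$
\mu_0-\rho_0\Lambda\,\mathrm{pen}(S_t)+\varepsilon\{2\Phi(h_t)-1\},\qquad\text{where } h_t:=\rho\langle a(S_t),\theta\rangle.
$$
Since $|2\Phi(h)-1-\sqrt{2/\pi}\,h|\le|h|^3$, on $\Omega$ this differs from $\mu_Q(S_t)$ by at most $(\rho\Lambda)^3$. Thus, given $(W,\alpha)$ in $\Omega$, the simulated and true interactions can be coupled round by round so that they agree with probability at least $1-T(\rho\Lambda)^3\ge15/16$.

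*Conclusion.* In the true interaction, the probability that $\Omega$ occurs and $\hat S$ is unsuccessful is at least $1-\frac18-\frac18-\frac1{16}>\frac12$. The expected shortfall is therefore at least
$$
\frac{\rho_0\lambda}8=\frac{\varepsilon}{8}\sqrt{\frac{2rD}{\pi B\kappa^dT}}\ \ge\ \frac cb\sqrt{\frac{KN^d}T},
$$
where we used $r\ge6m/(2^{k_0}b^2)$, $m=K/\kappa$, (2) and (3). ∎

### 4.4 Proofs of Theorems 1, 2 and 3

*Lower bounds.* We have $b\le2\log(eN/K)$, so Proposition 4(ii) gives the lower bound in Theorem 2.

For Theorem 1, draw $Q$ from the prior, and then draw $v_1,\ldots,v_T$ independently from $Q$. The worst-case regret of a policy is at least its average regret over these sequences. By Jensen's inequality, this average is at least the sum of the expected shortfalls of $S_1,\ldots,S_T$. Each $S_t$ is computed from fewer than $T$ rounds, so Proposition 4(ii) applies to every term.

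For Theorem 3, take $G(u)=u^d$ and $N=KL$. Regard the items as pairs consisting of a factor and a level, and let $V_g$ consist of the first $M$ levels of factor $g$. Then $[L]^K$ is a subset of $\mathcal S$ that contains every transversal. The restriction of $\mu_Q$ to $[L]^K$ belongs to $\mathcal F_d$, and by Proposition 4(i) it has the same maximum as $\mu_Q$. A policy for the factorial problem is also a policy on $\mathcal S$. The lower bound follows on taking every $f_t$ equal to this restriction and noting that $b\le\log_2L$.

*Upper bounds.* These follow from the next lemma, whose first part is the analysis of Bubeck et al. (2012) adapted to Bernoulli feedback.

**Lemma 10.** *Let $\mathcal A$ be a finite set with $|\mathcal A|\ge2$, and let $\psi:\mathcal A\to\mathbb R^n$ be a nonzero map. Suppose that a group acts transitively on $\mathcal A$, and that each of its elements acts on $\psi$ by permuting the coordinates. Suppose also that every expected reward function is $[0,1]$-valued and linear in $\psi$, and that the feedback is Bernoulli.*

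*(i) There is a policy with regret at most $2\sqrt{2nT\log|\mathcal A|}$.*

*(ii) If the expected reward function is the same in every round, then uniform sampling yields a recommendation with expected shortfall at most $4\sqrt{n\log(2|\mathcal A|)/T}$.*

For $\mathcal A=\mathcal S$, take $\psi(S)=(\mathbb 1\{I\subseteq S\})_{|I|=d}$, with the group of permutations of the items. Each $R_v$ is a polynomial of degree at most $d$, so it is linear in $\psi$ by (S1) below. Here $n\le N^d$ and $\log|\mathcal A|\le K\log(eN/K)$.

For $\mathcal A=[L]^K$, let $\psi$ list the indicators that a given set of $d$ factors takes given levels, and permute the levels of each factor. Here $n\le K^dL^d$ and $\log|\mathcal A|=K\log L$. The three upper bounds follow. ∎

## S1. Technical results for the lower bounds

*Proof of Lemma 5.* For $J\subseteq[N]$ with $|J|=j\le d$ and $S\in\mathcal S$,
$$
\mathbb 1\{J\subseteq S\}=\binom{K-j}{d-j}^{-1}\sum_{I\supseteq J,\ |I|=d}\mathbb 1\{I\subseteq S\}. \tag{S1}
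$$
Hence $p=\sum_{|I|=d}p_I\mathbb 1\{I\subseteq\cdot\}$ on $\mathcal S$, where $\sum_I|p_I|\le N^d\|p\|_1\le|g_d|N^{-d}$.

For $v\in\{0,1\}^N$, let $\chi_I(v):=\prod_{i\in I}(2v_i-1)$. We have
$$
R_v(S)=G\Bigl(\frac12+\frac1{2K}\sum_{i\in S}(2v_i-1)\Bigr).
$$
If $v$ is uniform on $\{0,1\}^N$ and $|I|=d$, then only the leading term of $G$ is correlated with $\chi_I$, and
$$
\mathbb E\{\chi_I(v)R_v(S)\}=\beta\,\mathbb 1\{I\subseteq S\},\qquad\text{where }\beta:=\frac{g_d\,d!}{(2K)^d}.
$$
Since $|\beta|\ge2|g_d|N^{-d}$, the function $2^{-N}\{1+2\beta^{-1}\sum_Ip_I\chi_I(v)\}$ is a probability mass function on $\{0,1\}^N$. Let $Q$ be the equal mixture of this distribution and the point mass at $(u_0,\ldots,u_0)$. Then $\mu_Q=\mu_0+p$, where
$$
\mu_0:=\tfrac12G(u_0)+\tfrac12\mathbb E\,G(U/K)
$$
and $U\sim\mathrm{Bin}(K,1/2)$. This number lies in $[4\varepsilon,1-4\varepsilon]$. ∎

*Proof of Lemma 6.* Use the features of Section 4.1.1 with $m=\lfloor K/d\rfloor$, so that $\kappa\le2d$. Let $X$ be uniform on $\{0,\ldots,M-1\}^{dm}$. The signs attached to the different groups are independent and symmetric, so $\mathbb Ea_X=0$ and $\mathbb Ea_Xa_X^\top=I/D$.

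Each group contributes at most $1/m$ in absolute value to the inner product of the corresponding factors of $a(S)$ and $a_X$. Hence $|\langle a(S),a_X\rangle|\le1$ for every $S\in\mathcal S$, and the value $1$ is attained at a transversal.

Let $\Delta:=\{\varepsilon D/(8\kappa^dT)\}^{1/2}$. For $T\ge N^A$ we have $\Delta\le\varepsilon$, and by (2) and Lemma 5 we may choose $Q$ with $\mu_Q=\mu_0+\Delta\langle a(\cdot),a_X\rangle$. Let $\mathbb P_x$ denote the law of the interaction when $X=x$, and let $\mathbb P_\circ$ denote its law when the mean reward is the constant $\mu_0$.

For $|h|\le\varepsilon$, the Kullback–Leibler divergence from $\mathrm{Bernoulli}(\mu_0)$ to $\mathrm{Bernoulli}(\mu_0+h)$ is at most $h^2/\varepsilon$. By the chain rule and (2),
$$
\mathbb E\,\mathrm{KL}(\mathbb P_\circ,\mathbb P_X)\le\frac{\Delta^2}\varepsilon\sum_{t=1}^T\frac{\mathbb E_\circ\|a(S_t)\|^2}D\le\frac18.
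$$
By the inequalities of Pinsker and Jensen, the average total variation distance between $\mathbb P_\circ$ and $\mathbb P_X$ is at most $1/4$. Under $\mathbb P_\circ$, the set $\hat S$ is independent of $X$, so $\langle a(\hat S),a_X\rangle$ has mean zero. Under the prior its mean is therefore at most $1/2$. The expected shortfall is at least $\Delta/2\ge c\sqrt{N^d/T}$. ∎

*Proof of Lemma 7.* Choose all the values $\Gamma_h(j)$ independently and uniformly from $[16\nu]$. Call $J\subseteq[n]$ *bad* if there is no pair $(h,j)\in[k]\times J$ for which $\Gamma_h(j)$ differs from $\Gamma_h(j')$ for every other $j'\in J$.

Let $|J|=s\in[\nu]$, and reveal the values $\Gamma_h(j)$, $j\in J$, one at a time. If $J$ is bad, then for each $h$ at least $s/2$ of these values repeat an earlier one. For a given $h$, this has probability at most
$$
2^s\Bigl(\frac s{16\nu}\Bigr)^{s/2}=\Bigl(\frac s{4\nu}\Bigr)^{s/2}.
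$$
Since $k\ge2$, we have $(s/\nu)^{k/2}\le s/\nu$. The probability that some nonempty set of size at most $\nu$ is bad is therefore at most
$$
\sum_{s=1}^\nu\Bigl(\frac{en}s\Bigr)^s\Bigl(\frac s{4\nu}\Bigr)^{ks/2}\le\sum_{s=1}^\nu\Bigl(\frac{en}{2^k\nu}\Bigr)^s\le\sum_{s=1}^\infty4^{-s}<1.
$$
Fix maps for which there is no such set. Every nonempty $J$ with $|J|\le\nu$ then contains some $j$ for which $x_j$ involves an input that no other $x_{j'}$, $j'\in J$, involves. Thus $x_j$ is uniform and independent of $(x_{j'})_{j'\in J\setminus\{j\}}$. The result follows by induction on $|J|$. ∎

*Proof of Lemma 8.* Each coordinate of $a_x$ depends on $d$ symbols. Hence $\langle a_x,Pa_x\rangle^r$ is a sum of functions of at most $2dr=\nu$ symbols. By Lemma 7, we may compute its expectation as if all the symbols were independent and uniform.

In that case $\alpha=y^1\otimes\cdots\otimes y^d$, where the factors are independent copies of
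$$
y=m^{-1/2}\sum_{j=1}^m\sigma_je_{(j,i_j)}\in\mathbb R^{mq}.
$$
Here the $e_{(j,i)}$ are the standard basis vectors, the $\sigma_j$ are uniform signs, the $i_j$ are uniform on $\{0,\ldots,q-1\}$, and all of these variables are independent.

*One factor.* Let $C$ be an $mq\times mq$ matrix with $0\preceq C\preceq I$, and let $C'$ be its principal submatrix indexed by $(j,i_j)_{j\in[m]}$. Then $m\langle y,Cy\rangle=\sigma^\top C'\sigma$. We linearise with an independent vector $\gamma\sim N(0,I_m)$, as in Hsu et al. (2012). Conditionally on $(i_j)$,
$$
\mathbb Ee^{\sigma^\top C'\sigma/4}=\mathbb Ee^{\langle C'^{1/2}\gamma,\sigma\rangle/\sqrt2}\le\mathbb Ee^{\gamma^\top C'\gamma/4}=\det(I-C'/2)^{-1/2}\le e^{\operatorname{tr}(C')/2}.
$$
The diagonal entries of $C'$ are independent and lie in $[0,1]$, and $e^{u/2}\le1+u$ on this interval. Hence $\mathbb Ee^{\operatorname{tr}(C')/2}\le e^{\operatorname{tr}(C)/q}$. Applying these bounds to $sC$ gives
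$$
\mathbb E\exp\Bigl(\frac{sm}4\langle y,Cy\rangle\Bigr)\le\exp\Bigl(sm\,\frac{\operatorname{tr}C}{mq}\Bigr)\qquad\text{for } s\in[0,1]. \tag{S2}
$$

*All factors.* For $\ell\in\{0,\ldots,d\}$, let $P^{(\ell)}$ be the partial trace of $P$ over the first $\ell$ tensor factors, divided by $(mq)^\ell$. Then $0\preceq P^{(\ell)}\preceq I$. Let $U_\ell$ be the quadratic form of $P^{(\ell)}$ evaluated at $y^{\ell+1}\otimes\cdots\otimes y^d$, so that
$$
U_0=\langle\alpha,P\alpha\rangle,\qquad U_d=\operatorname{tr}(P)/D.
$$
Given $y^{\ell+2},\ldots,y^d$, we have $U_\ell=\langle y^{\ell+1},Cy^{\ell+1}\rangle$ for a matrix $C$ with $0\preceq C\preceq I$ and $\operatorname{tr}(C)/(mq)=U_{\ell+1}$. By (S2) with $s=4^{\ell+1-d}$,
$$
\mathbb E\exp\bigl(4^{\ell-d}mU_\ell\bigr)\le\mathbb E\exp\bigl(4^{\ell+1-d}mU_{\ell+1}\bigr),\qquad \ell=0,\ldots,d-1.
$$
Writing $U:=4^{-d}mU_0$ and $w:=m\operatorname{tr}(P)/D$, we conclude that $\mathbb Ee^U\le e^w$.

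*Moments.* By the inequality $u\le e^{u-1}$ and Jensen's inequality,
$$
\mathbb E\Bigl(\frac U{w+r}\Bigr)^r\le e^{-r}\,\mathbb Ee^{rU/(w+r)}\le e^{-r+rw/(w+r)}\le1.
$$
This is the first claim. The second follows from Markov's inequality, since $2\cdot4^d/B=e^{-4}$. ∎

## S2. Details of the upper bound proofs

*Proof of Lemma 10.* We work in the span of $\psi(\mathcal A)$, which has some dimension $n'\in[n]$. Let $\Sigma$ be the second moment matrix of $\psi$ under the uniform distribution on $\mathcal A$. By symmetry, $\psi(S)^\top\Sigma^{-1}\psi(S)$ does not depend on $S$, so it equals its average $n'$.

(i) Let $f_t$ denote the expected reward function in round $t$, and set
$$
\omega:=\Bigl(\frac{\log|\mathcal A|}{2n'T}\Bigr)^{1/2},\qquad \gamma:=\omega n'.
$$
If $\gamma>1$, then the claimed bound exceeds $T$, so suppose that $\gamma\le1$. In round $t$, let $p_t(S)\propto\exp\{\omega\sum_{s<t}\hat f_s(S)\}$, and draw $S_t$ from $\tilde p_t:=(1-\gamma)p_t+\gamma/|\mathcal A|$. With $\tilde\Sigma_t$ denoting the second moment matrix of $\psi$ under $\tilde p_t$, set
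$$
\hat f_t(S):=\psi(S)^\top\tilde\Sigma_t^{-1}\psi(S_t)Y_t.
$$
Given the past, $\hat f_t$ is unbiased for $f_t$, and $\mathbb E\sum_S\tilde p_t(S)\hat f_t(S)^2\le n'$. Since $\tilde\Sigma_t\succeq\gamma\Sigma$, we also have $|\omega\hat f_t|\le1$.

Apply the inequality $e^u\le1+u+u^2$, valid for $u\le1$, to the successive ratios of the normalising constants of $p_t$. For every $S^*\in\mathcal A$, this gives
$$
\sum_t\hat f_t(S^*)-\sum_t\sum_Sp_t(S)\hat f_t(S)\le\frac{\log|\mathcal A|}\omega+\omega\sum_t\sum_Sp_t(S)\hat f_t(S)^2.
$$
Multiply by $1-\gamma$ and take expectations. Using $(1-\gamma)p_t\le\tilde p_t$ and $0\le f_t\le1$, we find that the regret is at most
$$
\gamma T+\frac{\log|\mathcal A|}\omega+\omega n'T=2\sqrt{2n'T\log|\mathcal A|}.
$$

(ii) Let $f$ denote the common expected reward function. We may assume that $T\ge4n'\log(2|\mathcal A|)$, since otherwise the bound exceeds one. Sample uniformly, and recommend a maximiser of
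$$
\hat f(S):=\frac1T\sum_{t=1}^T\psi(S)^\top\Sigma^{-1}\psi(S_t)Y_t.
$$
The summands are independent with mean $f(S)$ and second moment at most $n'$, and they are bounded in absolute value by $n'$. Hence, for $|s|\le1/(2n')$,
$$
\mathbb E\exp\bigl[sT\{\hat f(S)-f(S)\}\bigr]\le e^{s^2n'T}.
$$
Taking $s=\{\log(2|\mathcal A|)/(n'T)\}^{1/2}$ and applying Jensen's inequality gives
$$
\mathbb E\max_S|\hat f(S)-f(S)|\le\frac{\log(2|\mathcal A|)}{sT}+sn'=2\sqrt{\frac{n'\log(2|\mathcal A|)}T}.
$$
The shortfall is at most twice this maximum. ∎
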